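\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}{Assertion}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem*{rk}{Remark}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\mf}{mf}

\begin{document}
\title{Minimal fillings of nearly additive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ivanov and Tuzhilin proved that the minimal fillings of an additive space are its generating trees. We extend this theorem to spaces whose distances differ by at most $\e$ from the distances in a weighted tree. If the tree is binary and its interior edges are heavier than $2\e$, then all minimal fillings have the type of this tree. For an arbitrary tree, each interior edge heavier than $3\e$ is present in all minimal fillings. The constants $2$ and $3$ are best possible. For binary trees with at most three mustaches, closeness to an additive space can be replaced by inequalities on quadruples of points. We also show that, arbitrarily close to additive spaces, Eremin's formula for the weight of a minimal filling needs multi-tours of exponentially large multiplicity.

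Bibliography: 16 items.
\end{abstract}

\section*{Introduction}

The question studied here belongs both to the theory of minimal fillings and to the theory of reconstructing a tree from inexact distances. We begin with some history.

One-dimensional minimal fillings were introduced by Ivanov and Tuzhilin~\cite{IT}, who combined the Steiner problem with Gromov's filling problem~\cite{Gromov}. A \emph{filling} of a finite pseudo-metric space $(M,\rho)$ is a connected graph with non-negative edge weights which contains $M$ among its vertices and in which every path between $x,y\in M$ weighs at least $\rho(x,y)$. A filling of the least total weight $\mf(M,\rho)$ is \emph{minimal}. The space is \emph{additive} if $\rho$ is the path distance of a weighted tree, called a \emph{generating tree}. By~\cite[Theorem~9.1]{IT}, the minimal fillings of an additive space and its generating trees are the same.

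For general spaces, Eremin~\cite{Eremin} expressed the weight through multi-tours, but his formula involves a minimum over all binary trees and does not say which tree is optimal. Subsequent work concerns the polytopes of multi-tours~\cite{ITLP,Shch,IS,IT26} and the behavior of types under analytic deformations~\cite{ITdef}. The type can be non-unique on an open set of spaces~\cite{Ovs}. By continuity, the type of a non-degenerate binary generating tree survives sufficiently small perturbations. We know of no earlier bound on their size which is independent of the number of points.

In phylogenetics the same optimization criterion appears in~\cite{WSSB}, and the admissible size of a perturbation is measured by the safety radius and the edge radius of Atteson~\cite{Atteson}. These are known for several other methods. Balanced minimum evolution has the optimal safety radius $1/2$, whereas the radius of its least squares counterpart tends to zero as the number of points grows~\cite{PGG}. The edge radius is $1/4$ for neighbor-joining~\cite{MLP} and $1/3$ for two algorithms based on balanced minimum evolution~\cite{BM}. These methods compare linear functions of the distances. The least weight of a filling of a given type is only piecewise linear, and we use different arguments. In this terminology, we prove that minimal fillings have safety radius exactly $1/2$ and edge radius exactly $1/3$.

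The paper is organized as follows. Section~\ref{sec:prelim} collects definitions and known facts. In Section~\ref{sec:quad} we drop the equality from the four points rule and keep only the inequalities. For a binary tree with at most three mustaches they already determine the type of every minimal filling, see Theorem~\ref{th:quad}. We have not been able to remove the restriction on mustaches from this theorem, and leave this as Conjecture~\ref{conj}.

The two main results hold for trees of any shape. Suppose that $\rho$ differs by at most $\e$ from the distance in a weighted tree $T$. In Section~\ref{sec:type} we prove that if $T$ is binary and all its interior edges are heavier than $2\e$, then every minimal filling has type $T$, and its edge weights are within $2\e$ of those of $T$, see Theorem~\ref{th:type}. In Section~\ref{sec:edge} we give a condition which forces a partition of an arbitrary finite space to be cut out by an edge of every minimal filling, see Theorem~\ref{th:edge}. It applies to each interior edge of $T$ heavier than $3\e$, whatever the other edges are, see Corollary~\ref{cor:edge}. Assertions~\ref{ass:two} and~\ref{ass:three} show that neither constant can be lowered. The case $\e=0$ gives back the theorem of Ivanov and Tuzhilin.

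Section~\ref{sec:multi} deals with the weight. For an additive space it is the half-perimeter of an ordinary tour~\cite{IT}. For any $n$-point space, multi-tours of multiplicity at most $2^{2n-5}$ suffice~\cite{ITLP}, while the largest multiplicity previously shown to be necessary seems to be $2$, see~\cite{IS,IT26}. Theorem~\ref{th:fib} shows that for even $n\ge6$ the Fibonacci number $F_{n/2}$ is necessary. Thus the true growth is exponential.

\section{Preliminaries}\label{sec:prelim}

Let $M$ have $n\ge3$ points. A tree is \emph{binary} if its vertices have degrees $1$ and $3$, and $M$ is the set of vertices of degree $1$. Edges incident to $M$ are \emph{boundary} edges, and the others are \emph{interior}. A \emph{boundary path} joins two points of $M$. Two points of $M$ with a common neighbor form \emph{mustaches}. Removing an edge divides $M$ into two parts, which form the \emph{split} of this edge. A binary tree is determined by its splits.

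A minimal filling exists, and every minimal filling becomes a binary tree after contracting and inserting edges of zero weight and suppressing interior vertices of degree $2$, see~\cite[Section~2]{IT}. We always take minimal fillings in this form. The \emph{type} of a filling is its underlying tree.

It is convenient to let $\rho$ be any symmetric real function on pairs of distinct points. We call such a function a \emph{dissimilarity} and put $\rho(x,x)=0$. For a tree $G$ with real edge weights $\om$, let $\om(G)$ be the total weight and $d_\om(x,y)$ the weight of the path from $x$ to $y$. A weighted binary tree is a \emph{generalized filling} of $\rho$ if $d_\om\ge\rho$ on $M$. A pair $xy$, or the path joining it, is \emph{exact} if $d_\om(x,y)=\rho(x,y)$.

We call a generalized filling \emph{optimal} if it has the least weight among all generalized fillings and its interior edges have non-negative weights. For a pseudo-metric, the least weight of a generalized filling equals $\mf(M,\rho)$, see~\cite{IOST}. Hence \textbf{every minimal filling is optimal}, and all our statements on optimal fillings apply to minimal ones.

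The \emph{shift} by $c$ adds $2c$ to $\rho$ on pairs of distinct points and adds $c$ to the weights of boundary edges. It increases the weights of all generalized fillings by $nc$, and so preserves optimality. After a large shift, $\rho$ is a metric, and a given optimal filling is its minimal filling with positive boundary weights.

Let $W_G$ be the polytope of non-negative vectors $\lambda$, indexed by boundary paths of a binary tree $G$, such that the paths through each edge have total mass $1$. Linear programming duality shows that the least weight of a generalized filling of type $G$ is
\begin{equation}\label{eq:dual}
\max_{\lambda\in W_G}\langle\lambda,\rho\rangle,\qquad
\langle\lambda,\rho\rangle=\sum_{\{x,y\}}\lambda_{xy}\,\rho(x,y).
\end{equation}
A \emph{multi-tour of multiplicity $k$} can be viewed as a family of boundary paths, with repetitions, which covers each edge $2k$ times. Dividing by $2k$ gives a point $\lambda\in W_G$, and $\langle\lambda,\rho\rangle$ is the \emph{half-perimeter} of the multi-tour. Eremin's formula states that $\mf(M,\rho)$ is the minimum over $G$ of the largest half-perimeter of a multi-tour of $G$, see~\cite{Eremin,ITLP}.

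The three equations at an interior vertex show that, for $\lambda\in W_G$, the paths through any two adjacent edges have total mass $1/2$. By complementary slackness, any two adjacent edges of an optimal filling therefore lie on an exact path.

Let $f$ be an edge. Choose $a,a'\in M$ in the two branches hanging at one end of $f$, and $b,b'\in M$ in the two branches at the other end. If an end belongs to $M$, take this point twice. We call $(a,a';b,b')$ a \emph{frame} of $f$. For any weights and any frame,
\begin{equation}\label{eq:frame}
2\om(f)=d_\om(a,b)+d_\om(a',b')-d_\om(a,a')-d_\om(b,b').
\end{equation}
The next lemma is essentially contained in~\cite[Section~6]{IT}.

\begin{lem}\label{lem:frame}
Each edge of an optimal filling has a frame in which $aa'$ and $bb'$ are exact, and a frame in which $ab$ and $a'b'$ are exact.
\end{lem}

\begin{proof}
For the first frame, take exact paths which pass through the interior ends of $f$ and avoid $f$. For the second one, note that each branch contains an end of an exact path through $f$. This is enough for a boundary edge. For an interior edge, use that a bipartite graph on $2+2$ vertices without isolated vertices has a perfect matching.
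\end{proof}

\section{Quadruples, Matchings, and Minimal Fillings}\label{sec:quad}

A dissimilarity $\rho$ is \emph{consistent} with a binary tree $T$ if
\begin{equation}\label{eq:cons}
\rho(a,b)+\rho(c,d)<\rho(a,c)+\rho(b,d)
\end{equation}
whenever the boundary paths $ab$ and $cd$ are disjoint in $T$. This is the quartet consistency of~\cite{MLP,BM}. It says which of the three sums in the four points rule is the smallest, and puts no restriction on the difference between the other two.

Let $S\subset M$ have even size. An edge of a binary tree $G$ is \emph{$S$-odd} if its split divides $S$ into two odd parts. A point of $M$ is incident to an $S$-odd edge exactly when it lies in $S$, and an interior vertex is incident to zero or two such edges. So the $S$-odd edges form disjoint paths which match the points of $S$ in pairs. This is the only matching of $S$ by disjoint paths, since any such matching uses precisely the $S$-odd edges. Let $\om[S]$ be the total weight of the $S$-odd edges, and let $\nu(S)$ be the least $\rho$-length of a perfect matching of $S$. For every generalized filling we get
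\begin{equation}\label{eq:match}
\nu(S)\le\om[S].
\end{equation}

\begin{lem}\label{lem:match}
If $\rho$ is consistent with $T$, then $\nu(S)$ is attained at the matching whose paths are disjoint in $T$.
\end{lem}

\begin{proof}
If two paths of a matching meet, their four ends can be paired by two disjoint paths. By~\eqref{eq:cons}, this shortens the matching.
\end{proof}

The coloring in the next proof is modelled on the description of Tait colorings by $\Z_2^2$-flows.

\begin{ass}\label{ass:color}
Let $\rho$ be consistent with $T$, let $\lambda\in W_T$, and suppose that $4\lambda$ is an integer vector. Then $\langle\lambda,\rho\rangle\le\om(G)$ for every generalized filling $(G,\om)$ with non-negative interior weights.
\end{ass}

\begin{proof}
The vector $4\lambda$ is a family of paths which covers each edge of $T$ four times and each pair of adjacent edges twice. Call four distinct non-zero vectors of $\Z_2^3$ with zero sum a \emph{plane}. Equivalently, a plane is a set $\{z:\xi(z)=1\}$, where $\xi$ is a non-zero linear functional. We color the paths by vectors so that the four colors on each edge form a plane and the six colors at each interior vertex are distinct.

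Color the paths through one edge by the points of a plane, and move outward. Suppose that we reach an interior vertex along an edge with colors $p,q,r,s$, where the paths colored $p,q$ continue along one edge, and those colored $r,s$ along the other. The two remaining paths at this vertex are not yet colored. Give them the colors $p+r$ and $p+s$. These are distinct, non-zero, and lie outside the plane $\{p,q,r,s\}$. Both $\{p,q,p+r,p+s\}$ and $\{r,s,p+r,p+s\}$ have zero sum, so the construction continues.

Let $S_z$ be the set of ends of the paths of color $z$. These paths are disjoint, so their total $\rho$-length is $\nu(S_z)$ by Lemma~\ref{lem:match}. Let $\xi_x$ be the functional of the boundary edge at $x\in M$. Then $x\in S_z$ exactly when $\xi_x(z)=1$. Hence for each $A\subset M$ the parity of $|S_z\cap A|$ is a linear function of $z$. It follows that an interior edge of $G$ is $S_z$-odd for zero or four values of $z$, and a boundary edge for exactly four. By~\eqref{eq:match},
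$$
4\langle\lambda,\rho\rangle=\sum_z\nu(S_z)\le\sum_z\om[S_z]\le4\om(G),
$$
as required.
\end{proof}

The following fact is due to Shcherbakov and Ivanov, see~\cite{Shch,IS} and the account in~\cite{IT26}. We include a short proof.

\begin{lem}\label{lem:half}
If $n\ge4$ and $T$ has at most three mustaches, then $4\lambda$ is an integer vector for each vertex $\lambda$ of $W_T$.
\end{lem}

\begin{proof}
A \emph{port} is a point of $M$ together with one of the two edges adjacent to its boundary edge. Each boundary path joins two ports, and for $\lambda\in W_T$ each port carries mass $1/2$.

Conversely, suppose that $\lambda\ge0$ and each port carries mass $1/2$. Then all boundary edges carry mass $1$. At a vertex adjacent to $x\in M$, the two edges not leading to $x$ carry equal masses. The interior edges of $T$ form a path, or three paths with a common end. Moving along them from the mustaches, we find that they all carry mass $1$.

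Thus $2W_T$ is the fractional perfect matching polytope of a graph on the ports. The vertices of such a polytope are half-integral~\cite{Balinski}.
\end{proof}

\begin{thm}\label{th:quad}
If $\rho$ is consistent with a binary tree $T$ having at most three mustaches, then every optimal filling of $\rho$ has type $T$.
\end{thm}

\begin{proof}
We may assume that $n\ge4$. Let $(G,\om)$ be optimal, and let $\lambda$ be a vertex of $W_T$ which maximizes $\langle\lambda,\rho\rangle$. By~\eqref{eq:dual}, $\langle\lambda,\rho\rangle\ge\om(G)$. Call a pair $xy$ \emph{active} if $\lambda_{xy}>0$. Each active pair is exact in $G$. Otherwise a small increase of $\rho(x,y)$ would preserve consistency and the inequality $\rho\le d_\om$, and would give $\langle\lambda,\rho\rangle>\om(G)$, contrary to Lemma~\ref{lem:half} and Assertion~\ref{ass:color}.

Let $\{A,B\}$ be the split of an interior edge of $T$. For active pairs $aa'$ in $A$ and $bb'$ in $B$, exactness and~\eqref{eq:cons} give
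$$
d_\om(a,a')+d_\om(b,b')<d_\om(a,b)+d_\om(a',b').
$$
Since the interior weights are non-negative, the paths $aa'$ and $bb'$ are disjoint in $G$.

The active pairs in $A$ form a connected graph on $A$. Indeed, root the branch of $T$ containing $A$ at the chosen edge. At each of its interior vertices some active pair joins the two descending branches, so induction applies. The same holds for $B$. Therefore $A$ and $B$ lie in disjoint subtrees of $G$, and $\{A,B\}$ is a split of $G$. Hence $G=T$.
\end{proof}

The number of mustaches was used only in Lemma~\ref{lem:half}. Section~\ref{sec:multi} shows that this lemma fails for trees with more mustaches.

\begin{conj}\label{conj}
Theorem~\ref{th:quad} holds for all binary trees $T$.
\end{conj}

\section{Stability of the Type}\label{sec:type}

\begin{thm}\label{th:type}
Let $\e\ge0$, and let $(T,\tau)$ be a weighted binary tree all of whose interior edges have weights greater than $2\e$. Suppose that $|\rho-d_\tau|\le\e$ on $M$. Then every optimal filling $(G,\om)$ of $\rho$ has type $T$, and $|\om(f)-\tau(f)|\le2\e$ for each edge $f$.
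\end{thm}

\begin{proof}
We prove that $G=T$ by induction on $n$, allowing arbitrary real boundary weights in $T$. For $d_\tau$, the two sides of~\eqref{eq:cons} differ by more than $4\e$, so $\rho$ is consistent with $T$. Theorem~\ref{th:quad} therefore settles the case $n\le5$. Let $n\ge6$, and suppose that $G\ne T$.

First assume that interior edges $f$ of $G$ and $e$ of $T$ have the same split $\{A,B\}$. Let $z$ and $t$ be their ends on the side of $B$. Replace the whole side of $B$ by a single boundary point $*$, placed at $z$ and at $t$, respectively. We obtain binary trees $G_A$ and $T_A$ with boundary $A\cup\{*\}$. Since $G\ne T$, we may assume that $G_A\ne T_A$, exchanging $A$ and $B$ if necessary. Let $\rho'=\rho$ on $A$, and put
$$
\rho'(a,*)=\max_{b\in B}\bigl(\rho(a,b)-d_\om(z,b)\bigr).
$$
Then $(G_A,\om)$ is a generalized filling of $\rho'$. It is optimal, because attaching the removed part of $G$ at the point $*$ turns any generalized filling of $\rho'$ into a generalized filling of $\rho$. Further,
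$$
|\rho'(a,*)-d_\tau(a,t)-h|\le\e,\qquad\text{where }
h=\max_{b\in B}\bigl(d_\tau(t,b)-d_\om(z,b)\bigr).
$$
So $T_A$, with $h$ added to the weight of its boundary edge $e$, satisfies the hypothesis for $\rho'$. By induction $G_A=T_A$, a contradiction.

Now assume that no interior edge of $T$ has its split in $G$. After a shift, the boundary weights of $G$ are positive and those of $T$ exceed $\e/2$. Subtract $\e/2$ from the boundary weights of $T$, and regard the result as a metric tree $X$ whose edges are segments. On $M$ we have $d_X\le\rho\le d_\om$.

The identity of $M$ extends to a $1$-Lipschitz map $\varphi$ from the vertices of $G$ to $X$. This is the standard extension property of trees. To add a vertex $v$, consider the closed balls of radii $d_\om(p,v)$ about the points $\varphi(p)$ already defined. They intersect pairwise, so they have a common point, which we take as $\varphi(v)$.

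To each edge $pq$ of $G$ assign the segment $[\varphi(p),\varphi(q)]$, whose length is at most $\om(pq)$. Let $y$ be a point inside an edge $e$ of $X$ which is not in the image of $\varphi$. The edges of $G$ whose segments contain $y$ separate the two parts of the split of $e$. So there is at least one such edge. If $e$ is interior, there are at least two, since its split is not a split of $G$. Integrating over $y$ and recalling that $T$ has $n-3$ interior edges, we obtain
$$
\om(G)\ge\tau(T)-\frac{n\e}2+\sum_{e\text{ interior}}\tau(e)
>\tau(T)-\frac{n\e}2+2(n-3)\e\ge\tau(T)+\frac{n\e}2,
$$
where the last inequality uses $n\ge6$. But adding $\e/2$ to the boundary weights of $T$ gives a filling of weight $\tau(T)+n\e/2$. This contradiction proves that $G=T$.

Finally, the difference $d_\om-d_\tau$ is at least $-\e$ on all pairs and at most $\e$ on exact pairs. Apply~\eqref{eq:frame} to the weights $\om-\tau$. The first frame of Lemma~\ref{lem:frame} gives $\om(f)-\tau(f)\ge-2\e$, and the second one gives $\om(f)-\tau(f)\le2\e$.
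\end{proof}

Atteson's argument~\cite{Atteson} shows that the constant $2$ in the hypothesis is sharp for every tree.

\begin{ass}\label{ass:two}
Let $(T,\tau)$ be a binary tree with non-negative weights and an interior edge of weight $\ell<2\e$. Then there is a pseudo-metric $\rho$ with $|\rho-d_\tau|\le\e$ which has no minimal filling of type $T$.
\end{ass}

\begin{proof}
Contract this edge, and split the resulting vertex of degree $4$ in another way by an edge of weight $\e-\ell/2>0$. Add $\ell/4$ to all boundary weights. Each distance changes by $\pm\ell/2$, $\e$, or $\e-\ell$. The new tree generates an additive space, and by~\cite[Theorem~9.1]{IT} its minimal fillings are generating trees. They contain the new split, which is not a split of $T$.
\end{proof}

\section{Stability of a Single Edge}\label{sec:edge}

\subsection{Splits Present in All Minimal Fillings}

The next theorem does not assume that the space is close to an additive one.

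\begin{thm}\label{th:edge}
Let $M=A\sqcup B$, where $|A|,|B|\ge2$. Suppose that a function $u\colon M\to\mathbb R$ and numbers $g>w/2\ge0$ satisfy
\begin{gather*}
\rho(x,y)\le u(x)+u(y)\quad\text{for distinct $x,y$ in the same part},\\
g\le\rho(a,b)-u(a)-u(b)\le g+w\quad\text{for $a\in A$, $b\in B$}.
\end{gather*}
Then every optimal filling of $\rho$ has an edge with the split $\{A,B\}$, and the weight of this edge is at least $g$.
\end{thm}

\begin{proof}
Let $(G,\om)$ be optimal. If the edge exists, then~\eqref{eq:frame} and the first frame of Lemma~\ref{lem:frame} show that its weight is at least $g$. Suppose that it does not exist.

Make a large shift, adding the same constant to $u$. Now $G$ is a minimal filling of a metric space, its boundary weights are positive, and $u>w/2$. Regard $G$ as a metric tree with distance $d$, contracting its edges of zero weight. We shall construct a lighter filling.

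Put
$$
h(z)=\min_{a\in A}\bigl(d(z,a)-u(a)\bigr),\qquad U=\{z:0<h(z)<g\}.
$$
The function $h$ is piecewise linear with slopes $\pm1$. On the closed ball of radius $u(x)$ about $x$ we have $h\le0$ if $x\in A$, and $h\ge g$ if $x\in B$. So none of these balls meets $U$.

Call $t\in(0,g)$ \emph{regular} if it is not the value of $h$ at a vertex or at a break point, and let $N(t)$ be the number of points at which $h=t$. These points separate $A$ from $B$, so our assumption gives $N(t)\ge2$ for all regular $t$. The length of $U$ is
$$
\Lambda=\int_0^gN(t)\,dt\ge2g.
$$

Let $d'$ be the distance obtained by giving zero length to all of $U$. Since $U$ misses the balls,
\begin{equation}\label{eq:root}
d'(x,z)\ge u(x)\qquad(x\in M,\ z\in U).
\end{equation}
If $x$ and $y$ lie in the same part, then $d'(x,y)\ge\rho(x,y)$: either their path misses $U$ and keeps its length, or~\eqref{eq:root} applies to both of its ends. A path from $a\in A$ to $b\in B$ crosses a regular level $t$ an odd number of times. This number is $1$ if $N(t)=2$, and it is at most $N(t)\le2N(t)-3$ otherwise. Integration gives
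\begin{equation}\label{eq:loss}
d(a,b)\le d'(a,b)+2\Lambda-3g.
\end{equation}

Choose a regular $t$ with the least $N(t)$, and cut the tree at the points of this level. Endow the resulting pieces with the distance $d'$. Their total weight is $\om(G)-\Lambda$. The points of $A$ lie in the pieces on which $h\le t$, and the points of $B$ lie in the pieces on which $h\ge t$.

Suppose first that $\Lambda>g+w$. Mark one cut point in each piece. Glue the pieces of each of the two kinds together at their marked points, and join the two resulting points by an edge of weight $g+w$. By~\eqref{eq:root}, this is a filling, and it is lighter than $G$.

It remains to consider $\Lambda\le g+w$. Then $\Lambda<3g$, so $N(t)=2$. Let $z_1,z_2$ be the cut points. There is a middle piece $P_0$, and there are two end pieces $P_1$ and $P_2$, attached at $z_1$ and $z_2$. One of the parts $A,B$ lies in $P_0$, and the other in $P_1\cup P_2$. Put
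$$
L=\min\{2\Lambda-3g,\ g+w\},\qquad s=\frac{g+w-L}2.
$$
Since $L\ge g$, we have $0\le s\le w/2$. The piece $P_1$ contains a point of $M$, so by~\eqref{eq:root} it contains a point $y$ with $d'(z_1,y)=s$. Join the copies of $z_1$ in $P_0$ and $P_1$ by an edge of weight $L$. Join $y$ to the copy of $z_2$ in $P_2$ by an edge of weight $s$.

To check that this is a filling, take $x_i\in M\cap P_i$.
\begin{itemize}
\item The new distance between $x_0$ and $x_1$ is $d'(x_0,x_1)+L$. It is at least $\rho(x_0,x_1)$, by~\eqref{eq:loss} if $L=2\Lambda-3g$, and by~\eqref{eq:root} if $L=g+w$.
\item The new distance between $x_0$ and $x_2$ is at least $u(x_0)+L+2s+u(x_2)$, and $L+2s=g+w$.
\item The new distance between $x_1$ and $x_2$ is
$$
d'(x_1,y)+s+d'(z_2,x_2)\ge d'(x_1,z_1)+d'(z_2,x_2)\ge u(x_1)+u(x_2).
$$
\end{itemize}
The total weight has changed by
$$
L+s-\Lambda=\frac{L+g+w}2-\Lambda\le\frac w2-g<0.
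$$
This contradicts the minimality of $G$.
\end{proof}

\begin{cor}\label{cor:edge}
Let $(T,\tau)$ be any tree with non-negative weights containing $M$ among its vertices, and let $\rho$ be a pseudo-metric with $|\rho-d_\tau|\le\e$. Suppose that an edge of $T$ has weight $\ell>3\e$ and at least two points of $M$ on each side. Then every minimal filling of $(M,\rho)$ has an edge with the same split, of weight at least $\ell-2\e$.
\end{cor}

\begin{proof}
Let $u(x)$ be $\e/2$ plus the distance in $T$ from $x$ to the nearer end of the edge. Apply Theorem~\ref{th:edge} with $g=\ell-2\e$ and $w=2\e$.
\end{proof}

\begin{rk}
Let $\e=0$, and take a generating tree $T$ in binary form. Each of its interior edges of positive weight appears in any minimal filling with at least the same weight. The same holds for boundary edges, by~\eqref{eq:frame} and the first frame of Lemma~\ref{lem:frame}. Since $T$ is itself a filling, the two trees coincide up to edges of zero weight. This is~\cite[Theorem~9.1]{IT}.
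\end{rk}

\subsection{Sharpness of the Constant}

\begin{ass}\label{ass:three}
For every $C<3$ there are $\e>0$, a tree $(T,\tau)$ with positive weights, and a metric $\rho$ with $|\rho-d_\tau|\le\e$, such that the split of some interior edge of weight greater than $C\e$ appears in no minimal filling.
\end{ass}

\begin{proof}
Take an integer $q\ge6$, and put $\e=q^3$, $m=2q^3$, $g=q^3-5q^2$. Let $A=\{a,a'\}$ and $B=\{0,1,\dots,m\}$. Define a dissimilarity by
\begin{gather*}
\rho(a,a')=0,\qquad\rho(a,i)=g+i,\qquad\rho(a',i)=g+m-i,\\
\rho(i,j)=\min\{|i-j|-2q^2,\ 0\}\quad(i\ne j).
\end{gather*}
Let $T$ consist of two stars, on $A$ and on $B$, with boundary weights $-\e/2$, whose centers are joined by an edge of weight $g+2\e=(3-5/q)\e$. Then $|\rho-d_\tau|\le\e$. A large shift makes the weights positive and $\rho$ a metric. Since $q$ is arbitrary, it suffices to show that $\{a,a'\}$ are not mustaches of an optimal filling.

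Let $\mu$ be the least weight of a generalized filling of $\rho$ restricted to $B$. We first prove that
\begin{equation}\label{eq:mu}
\mu\ge m-2q^2-(m+1)q^2.
\end{equation}
The shift by $q^2$ gives the metric $\min\{|i-j|,2q^2\}$ on $B$, and we must show that its generalized fillings weigh at least $m-2q^2$. Let $J$ be a uniformly random set of edges of the path $0,1,\dots,m$, and let $S$ be the set of vertices of odd degree in $J$. Then $S$ is a uniformly random even subset of $B$. Each edge of a binary tree with boundary $B$ is $S$-odd with probability $1/2$. By~\eqref{eq:match}, every generalized filling therefore weighs at least $2\,\mathbb E\,\nu(S)$.

Divide the path into $2q$ blocks of $q^2$ edges. In a shortest matching of $S$, replace each pair $ij$ with $|i-j|\le2q^2$ by the segment between $i$ and $j$. Replace each other pair by two segments, joining $i$ and $j$ to ends of their blocks. The sum of these segments modulo $2$ has at most $\nu(S)$ edges. At each vertex inside a block its degree has the same parity as the degree of $J$, so on each block it equals $J$ or the complement of $J$. The number $Y$ of edges of $J$ in a block has mean $q^2/2$ and standard deviation $q/2$. Hence
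$$
2\,\mathbb E\,\nu(S)\ge4q\,\mathbb E\min\{Y,q^2-Y\}
\ge4q\Bigl(\frac{q^2}2-\frac q2\Bigr)=m-2q^2,
$$
which proves~\eqref{eq:mu}.

Now take a path $v_0,\dots,v_m$ with unit edges. Attach each $i\in B$ to $v_i$ by an edge of weight $-q^2$. Attach $a$ to $v_0$ and $a'$ to $v_m$ by edges of weight $g+q^2$. This is a generalized filling of $\rho$, and by~\eqref{eq:mu} its weight is
$$
m-(m+1)q^2+2g+2q^2\le\mu+2g+4q^2<\mu+g+\e.
$$

On the other hand, consider a generalized filling with mustaches $\{a,a'\}$. Let $\alpha,\alpha'$ be the weights of their edges. Let the third edge at their common vertex have weight $\beta$ and lead to the vertex $z$. Let $D=\min_{j\in B}d_\om(z,j)$ be attained at $i$. Adding the inequalities
$$
\alpha+\alpha'\ge0,\qquad\alpha+\beta+D\ge g+i,\qquad\alpha'+\beta+D\ge g+m-i,
$$
we get $\alpha+\alpha'+\beta\ge g+\e-D$. The rest of the tree, with $z$ suppressed, is a generalized filling of $B$. Its weight is at least $\mu+D$. This is clear if $D\le0$. If $D>0$, then all its boundary paths through $z$ weigh at least $2D$, while $\rho\le0$ on $B$, so we may subtract $D$ from the edge containing $z$ and still have a generalized filling. Thus the total weight is at least $\mu+g+\e$, and the filling is not optimal.
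\end{proof}

\begin{rk}
In this example $\rho(a,a')+\rho(i,j)<\rho(a,i)+\rho(a',j)$ for all $i\ne j$. So the inequalities~\eqref{eq:cons} across a single split do not force this split to appear. Conjecture~\ref{conj} therefore has no analogue for non-binary trees.
\end{rk}

\section{Multi-Tours of Nearly Additive Spaces}\label{sec:multi}

Although the type is stable near an additive space, the weight need not be given by a multi-tour of small multiplicity. Let $F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci numbers.

\begin{thm}\label{th:fib}
For each $c\ge3$ there is an additive metric on $2c$ points, generated by a binary tree $T$, with the following property. Arbitrarily close to it there are metrics $\rho$ whose minimal fillings have type $T$ and for which every multi-tour of $T$ with half-perimeter $\mf(M,\rho)$ has multiplicity divisible by $F_c$. In particular, Eremin's formula fails if it is restricted to multiplicities less than $F_c$.
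\end{thm}

\begin{proof}
Take a path $v_2,\dots,v_{c-1}$ and mustaches $\{a_i,b_i\}$, $1\le i\le c$. Join the common vertex of the $i$th mustaches to $v_i$, where $v_1=v_2$ and $v_c=v_{c-1}$. This is the tree $T$. A family of boundary paths is a multi-tour of multiplicity $k$ exactly when the following conditions hold: each path $a_ib_i$ occurs $k$ times; each point is an end of $k$ other paths; and for $2\le i\le c-1$, exactly $k$ paths join $\{a_i,b_i\}$ to points with smaller indices.

Let $\Pi$ consist of all pairs $a_ib_i$ and of the pairs
\begin{gather*}
a_1a_2,\quad b_1b_2,\quad b_1a_3,\quad a_{c-1}b_c,\\
b_{i-1}a_i,\ \ a_{i-2}b_i\quad(3\le i\le c),\qquad a_{i-3}a_i\quad(4\le i\le c).
\end{gather*}
Consider a multi-tour of multiplicity $k$ which uses only pairs from $\Pi$, and write $[xy]$ for the number of occurrences of $xy$. For $i\ge2$, let $y_i$ be the number of paths from $a_i$ to points with smaller indices, and put $y_1=y_2$. The conditions above give $y_c=k$ and, successively,
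\begin{gather*}
[a_1a_2]=y_1,\qquad[b_1b_2]=k-y_1,\qquad[b_1a_3]=y_1,\\
[b_{i-1}a_i]=y_{i-1}\quad(3\le i\le c),\qquad[a_{i-2}b_i]=k-y_i\quad(3\le i\le c-1),\\
[a_{i-3}a_i]=(k-y_{i-3})-(k-y_{i-1})=y_{i-1}-y_{i-3}\quad(4\le i\le c),\\
[a_{c-2}b_c]=k-y_{c-2},\qquad[a_{c-1}b_c]=k-y_{c-1}.
\end{gather*}
By the definition of $y_i$, we get $y_3=y_1+y_2$ and $y_i=2y_{i-1}-y_{i-3}$ for $i\ge4$. Hence $y_i=F_iy_1$, and $k=F_cy_1$ is divisible by $F_c$. Conversely, for $y_i=F_i$ and $k=F_c$ the displayed numbers are non-negative and, together with $[a_ib_i]=k$, satisfy all the conditions. So a multi-tour using only pairs from $\Pi$ exists.

Give $T$ any positive weights $\tau$. Put $\rho=d_\tau$ on $\Pi$ and $\rho=d_\tau-\e$ on all other pairs of distinct points. For small $\e>0$ this is a metric, and by Theorem~\ref{th:type} its minimal fillings have type $T$. The half-perimeter of a multi-tour of $T$ is at most $\tau(T)$, with equality exactly when it uses only pairs from $\Pi$. By~\eqref{eq:dual}, $\mf(M,\rho)=\tau(T)$, and the theorem follows.
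\end{proof}

\begin{thebibliography}{99}
\bibitem{IT} A.~O.~Ivanov, A.~A.~Tuzhilin, \emph{One-dimensional Gromov minimal filling}, arXiv:1101.0106; Sb. Math. \textbf{203} (2012), 677--726. Numbering follows the arXiv version.
\bibitem{Gromov} M.~Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.
\bibitem{Eremin} A.~Yu.~Eremin, \emph{A formula for the weight of a minimal filling of a finite metric space}, Sb. Math. \textbf{204} (2013), 1285--1306.
\bibitem{ITLP} A.~O.~Ivanov, A.~A.~Tuzhilin, \emph{Dual linear programming problem and one-dimensional Gromov minimal fillings of finite metric spaces}, arXiv:1904.10216.
\bibitem{Shch} O.~S.~Shcherbakov, \emph{Polytops of binary trees, structure of the polytop for the ``snake-type'' tree}, Chebyshevskii Sb. \textbf{23}:4 (2022), 136--151.
\bibitem{IS} A.~O.~Ivanov, O.~S.~Shcherbakov, \emph{Existence of irreducible multitours of multiplicity $2$}, Chebyshevskii Sb. \textbf{25}:3 (2024), 101--117.
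\bibitem{IT26} A.~O.~Ivanov, A.~A.~Tuzhilin, \emph{Minimal fillings of finite metric spaces and convex polyhedra}, arXiv:2607.27211.
\bibitem{ITdef} A.~O.~Ivanov, A.~A.~Tuzhilin, \emph{Analytic deformations of minimal networks}, arXiv:1506.07140.
\bibitem{Ovs} Z.~N.~Ovsyannikov, \emph{An open family of sets that have several minimal fillings}, J. Math. Sci. \textbf{203} (2014), 855--857.
\bibitem{WSSB} M.~S.~Waterman, T.~F.~Smith, M.~Singh, W.~A.~Beyer, \emph{Additive evolutionary trees}, J. Theoret. Biol. \textbf{64} (1977), 199--213.
\bibitem{Atteson} K.~Atteson, \emph{The performance of neighbor-joining methods of phylogenetic reconstruction}, Algorithmica \textbf{25} (1999), 251--278.
\bibitem{PGG} F.~Pardi, S.~Guillemot, O.~Gascuel, \emph{Robustness of phylogenetic inference based on minimum evolution}, Bull. Math. Biol. \textbf{72} (2010), 1820--1839.
\bibitem{MLP} R.~Mihaescu, D.~Levy, L.~Pachter, \emph{Why neighbor-joining works}, Algorithmica \textbf{54} (2009), 1--24.
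\bibitem{BM} M.~Bordewich, R.~Mihaescu, \emph{Accuracy guarantees for phylogeny reconstruction algorithms based on balanced minimum evolution}, IEEE/ACM Trans. Comput. Biol. Bioinform. \textbf{10} (2013), 576--583.
\bibitem{IOST} A.~O.~Ivanov, Z.~N.~Ovsyannikov, N.~P.~Strelkova, A.~A.~Tuzhilin, \emph{One-dimensional minimal fillings with negative edge weights}, Moscow Univ. Math. Bull. \textbf{67} (2012), 189--194.
\bibitem{Balinski} M.~L.~Balinski, \emph{Integer programming: methods, uses, computation}, Management Sci. \textbf{12} (1965), 253--313.
\end{thebibliography}

\end{document}
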